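# Semistable reduction of the Teichmüller curves $W_D$

Claude

*Autonomous unpublished manuscript*

Let $D>0$ be a non-square discriminant and let $\mathfrak o=\mathbb Z[T]$, $T=(D+\sqrt D)/2$, be the corresponding order. The Weierstrass curve $W_D$ classifies curves of genus two whose Jacobian has real multiplication by $\mathfrak o$, together with an eigenform, up to scale, having a double zero. Its components are Teichmüller curves ([Ca], [Mc1], [Mc2]). We write $\overline W_D$ for its smooth projective model, and put

$$\mathcal M=\{(D-e^2)/4\ :\ e\equiv D \bmod 2,\ e^2<D\}.$$

Let $p$ be a prime not dividing $2D$. Put $k=\overline{\mathbb F}_p$, let $R$ be its ring of Witt vectors and let $K=R[1/p]$. Fix an integer $N=2\nu$, divisible by $8$ and prime to $p$, and denote by $\overline W/K$ the covering of $\overline W_D$ of full level $N$ (see Section 1). The following condition plays a central role:

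**(H)** *No element of $\mathcal M$ is divisible by $p^2$.*

It holds, for instance, whenever $p>\sqrt D/2$.

We prove that $\overline W$ becomes semistable over a tame extension of $K$ if and only if (H) holds. Under (H) we construct a semistable model, by means of explicit local equations. If $p$ divides some element of $\mathcal M$, the smallest extension over which there is such a model has degree exactly

$$d=\nu\cdot\operatorname{lcm}\{m/p\ :\ m\in\mathcal M,\ p\mid m\}.$$

Otherwise we put $d=1$.

The closest earlier work is that of Kumar and Mukamel [KM]. They computed $W_D$ for fundamental $D<100$, following examples of Bouw and Möller [BM]. For six discriminants they verified that the bad primes divide $2D\prod_{m\in\mathcal M}m$. They noticed the link with the modular curves which form the locus of products of elliptic curves, and raised the problem of the arithmetic meaning of these primes. Factorizations modulo $p$ of the equations of $W_D$ were discovered by Mukamel [Mu], and are the subject of announced joint work with Madapusi Pera, which I know only from its announcement. The reducibility of the special fibre should be credited to them. To my knowledge, no semistable model at these primes has been described.

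The equation of $W_D$ in terms of theta derivatives is due to Möller and Zagier [MZ], and its complex boundary was studied by Bainbridge [Ba]. Our contribution is the determination of the local charts of this equation in mixed characteristic. In the interior, modular curves cross the remaining components transversally, much as in the theorem of Deligne and Rapoport [DR], but they do so at ordinary points. At the boundary there appear multiple components related to Fermat curves. As an application, we obtain explicit characters of inertia in the cohomology of $\overline W_D$.

The primes dividing $2D$ are not treated. When (H) fails, we prove that wild ramification is necessary, but we do not determine the stable model.

We begin with the moduli problem and with the multiplicative coordinates of Serre–Tate and of Mumford. A computation of the determinant of the period map then gives the charts in the interior, and $q$-expansions give those at the boundary. The main theorems are in Section 6, and their consequences in level one are in Section 7.

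## 1. Real multiplication and odd theta divisors.

Fix a primitive $N$-th root of unity in $R$. Let $\mathcal A/R$ classify principally polarized abelian surfaces $A$ with a symplectic level $N$ structure and an odd symmetric theta divisor $\Theta$. Here *odd* means that $\Theta$ has multiplicity one at the origin. The scheme $\mathcal A$ consists of six copies of the Siegel threefold of level $N$. Each copy is smooth over $R$, with geometrically irreducible fibres ([FC], Chap. IV).

Let $\mathcal H$ be the first de Rham cohomology bundle, $\nabla$ its Gauss–Manin connection and $\omega\subset\mathcal H$ the Hodge bundle. The conormal space of $\Theta$ at the origin is a line subbundle $\Lambda\subset\omega$. There are two kinds of geometric points.

– $A$ is the Jacobian of a smooth curve $C$, and $\Theta=C-w$ for a Weierstrass point $w$. Then $\Lambda$ is spanned by the form with divisor $2w$.

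– $A=E_1\times E_2$ and, with a unique ordering of the factors, $\Theta=(E_1\times\{w\})\cup(\{0\}\times E_2)$ for a point $w\in E_2$ of order two. Then $\Lambda=\omega_{E_1}$.

The points of the second kind form a divisor $\mathcal P$, smooth over $R$, whose components are copies of $Y(N)\times Y(N)$.

Let $\mathcal X$ classify in addition a self-adjoint action of $\mathfrak o$ which extends to no larger order. This Hilbert modular surface is finite and unramified over $\mathcal A$. Since $p\nmid D$, it is smooth of relative dimension two over $R$ (see [Ra], §1). The minimal polynomial of $T$ has two roots $\lambda,\lambda'\in R$, distinct modulo $p$. On $\mathcal X$ we therefore have a horizontal decomposition $\mathcal H=\mathcal H_\lambda\oplus\mathcal H_{\lambda'}$ into bundles of rank two, and a decomposition $\omega=\omega_\lambda\oplus\omega_{\lambda'}$ into line bundles.

**Definition 1.1.** Let $\mathcal W\subset\mathcal X$ be the zero scheme of the projection $\Lambda\to\omega_{\lambda'}$, and let $W$ be its generic fibre. Let $\overline{\mathcal A}$ be the second Voronoi compactification of $\mathcal A$ ([FC], Chap. IV and V). We denote by $\overline{\mathcal W}$ the normalization of $\overline{\mathcal A}$ in $W$, and by $\overline W$ its generic fibre.

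**Lemma 1.2.** *At a geometric point of $\mathcal X$ above $\mathcal P$ one has*

$$T=\begin{pmatrix}\alpha&g\\ g^\vee&\delta\end{pmatrix},\qquad \alpha,\delta\in\mathbb Z,\quad g:E_2\to E_1,$$

*with $\alpha+\delta=D$ and $D=e^2+4m$, where $e=\alpha-\delta$ and $m=\deg g\in\mathcal M$. The point belongs to $\mathcal W$ if and only if it has characteristic $p$, the isogeny $g$ is inseparable, and $\alpha\equiv\lambda \bmod p$.*

**Proof:** A self-adjoint endomorphism of an elliptic curve is an integer, which gives the shape of $T$. Its quadratic equation gives the two relations, and $m>0$ because $D$ is not a square. If $s$ spans $\omega_{E_1}$, then $T^*s=\alpha s+g^*s$. The last assertion follows. $\square$

In particular $W$ contains only Jacobians. It is a smooth curve (see Proposition 4.1), possibly disconnected. Thus $\overline{\mathcal W}$ is a normal, proper and flat $R$-curve, finite over $\overline{\mathcal A}$. The group $G=\mathrm{Sp}_4(\mathbb Z/N)$ acts on it, and $\overline W/G=\overline W_D$.

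## 2. The coordinates of Serre–Tate and of Mumford.

We use three descriptions of $\mathcal A$. Each involves a lattice $L$ of rank two, a symmetric bimultiplicative pairing $q$ on $L$, and an identification $\omega=L\otimes\mathcal O$. For a basis $x_1,x_2$ of $L$ we put $q_{ij}=q(x_i,x_j)$.

**Complex coordinates.** On the Siegel half-space, $q_{ij}=\exp(2\pi\mathrm i\,\tau_{ij})$. There are horizontal sections $\eta_1,\eta_2$ of $\mathcal H$, spanning a complement of $\omega$, such that

$$\nabla x_i=\eta_1\,d\log q_{i1}+\eta_2\,d\log q_{i2}.\tag{1}$$

**Serre–Tate coordinates** ([Ka2], Thms. 2.1 and 4.3.1). At an ordinary point of $\mathcal A(k)$, take for $L$ the $\mathbb Z_p$-module of characters of the formal group. The completed local ring is $R[[q_{11}-1,q_{12}-1,q_{22}-1]]$. Formula (1) holds, with the $\eta_j$ spanning the unit root part. A self-adjoint endomorphism $T$ lifts exactly over the locus where $q(Tx,y)=q(x,Ty)$ for all $x,y$.

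**Mumford coordinates** ([Mum]; [FC], Chap. III, §7 and Chap. IV, §6). At a point of $\overline{\mathcal A}$ where the semi-abelian fibre is a torus, take for $L$ its character group. The level structure provides a pairing $Q$ with $Q^N=q$. The charts are indexed by triples $x_1,x_2,x_3$ generating $L$ and having sum zero, and have coordinates

$$u_1=Q(x_2,x_3)^{-1},\qquad u_2=Q(x_1,x_3)^{-1},\qquad u_3=Q(x_1,x_2)^{-1}.$$

Thus

$$q_{11}=(u_2u_3)^N,\qquad q_{22}=(u_1u_3)^N,\qquad q_{12}=u_3^{-N}.\tag{2}$$

The completed local ring at such a point, closed or not, is that of $R[u_1,u_2,u_3]$ at a point of one of the three coordinate axes. Mumford's construction is fully faithful over a complete normal local domain in which the $u_i$ are non-zero. Hence, over such a ring, the self-adjoint endomorphisms of the generic fibre are the endomorphisms $T$ of $L$ satisfying $q(Tx,y)=q(x,Ty)$.

Suppose that $\mathfrak o$ acts on $L$, and write $Tx_1=\alpha x_1+\gamma x_2$, $Tx_2=\beta x_1+\delta x_2$ and $e=\alpha-\delta$. Then $D=e^2+4\beta\gamma$, and the condition on $q$ is

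$$q_{11}^{\beta}=q_{12}^{e}\,q_{22}^{\gamma}.\tag{3}$$

The line $\omega_\lambda$ is constant: it comes from the $\lambda$-eigenline of $L\otimes R$.

**Lemma 2.1.** *If this eigenline is spanned modulo $p$ by $x_1$, then $p\mid\gamma$ and $p\nmid e$, and it is spanned by $x_1+cx_2$ with $c\in\gamma R^\times$.*

**Proof:** It is spanned by $x_1+cx_2$ for some $c\in pR$, and the eigenvector equation is $\gamma=c(e+c\beta)$. So $p\mid\gamma$, and $e^2\equiv D\not\equiv0 \bmod p$. $\square$

## 3. The period map.

The connection induces a morphism between bundles of rank three,

$$\Pi:\mathcal T_{\mathcal A/R}\longrightarrow\operatorname{Hom}(\Lambda,\mathcal H/\Lambda).$$

We choose a local generator of $\Lambda$ and regard $\Pi$ as taking values in $\mathcal H/\Lambda$. In complex or Serre–Tate coordinates, put $\partial_{ij}=q_{ij}\,\partial/\partial q_{ij}$ and suppose that $\Lambda$ is spanned by $x_1+\varphi x_2$. By (1), the images of $\partial_{11},\partial_{12},\partial_{22}$ are

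$$\eta_1+(\partial_{11}\varphi)x_2,\qquad \varphi\eta_1+\eta_2+(\partial_{12}\varphi)x_2,\qquad \varphi\eta_2+(\partial_{22}\varphi)x_2 .$$

Near a point of $\mathcal P$, take $x_i$ coming from $E_i$. Then $\mathcal P$ is defined by $t=q_{12}-1$, and $\varphi=th$ for some function $h$. Consequently

$$\det\Pi=\partial_{22}\varphi-\varphi\,\partial_{12}\varphi+\varphi^2\partial_{11}\varphi\equiv t\,(\partial_{22}h-h^2)\pmod{t^2}.\tag{4}$$

Over $\mathbb C$, the line $\Lambda$ is spanned by the gradient of an odd theta series. Up to a constant factor, this gradient is

$$\sum_{n}\pm\,(n_1x_1+n_2x_2)\,q_{11}^{n_1^2/2}q_{12}^{n_1n_2}q_{22}^{n_2^2/2}.$$

For $q_{12}=1$ the theta series is the product of the odd theta function of $E_1$ and an even theta function of $E_2$. Let $\theta$ be the theta constant of the latter. Applying $\partial_{12}$ to the gradient gives

$$h|_{\mathcal P}=2\,\partial_{22}\theta/\theta .\tag{5}$$

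According to the characteristic of $\theta$, this series begins with $1/4$ or with $\pm2q_{22}^{1/2}$.

**Proposition 3.1.** *The divisor of $\det\Pi$ on $\mathcal A$ is $\mathcal P$.*

**Proof:** Over $\mathbb C$, the periods are local coordinates on the space of forms of genus two with a double zero [Ve]. So $\Pi$ is invertible on the generic fibre outside $\mathcal P$.

By (4), $\det\Pi$ vanishes along $\mathcal P$. Through the Kodaira–Spencer isomorphism, its first normal derivative is a modular form on $\mathcal P$, defined over $R$. The $x_i,\eta_i$ form an integral basis for a product of two Tate curves, and the $\partial_{ij}$ are dual to the $x_ix_j$. Hence the $q$-expansion of this form is $\partial_{22}h-h^2$, with $h$ given by (5). It begins with $-1/16$ or with $\pm q_{22}^{1/2}$, so it is non-zero modulo $p$.

Thus $\mathcal P$ has multiplicity one in the divisor. Moreover the divisor has no vertical component, because each of the six copies has irreducible special fibre. $\square$

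On $\mathcal P$ write $\mathcal H=\mathcal H_1\oplus\mathcal H_2$. The map $\Pi$ kills the direction in which $E_2$ varies, and sends the direction in which $E_1$ varies onto $\mathcal H_1/\Lambda$. By the Kodaira–Spencer isomorphism, the image of a normal direction generates $\mathcal H_2/\omega_{E_2}$. So at each point of $\mathcal P$ the map $\Pi$ has rank two, and

$$\operatorname{im}\Pi=(\mathcal H_1\oplus\kappa)/\Lambda,\tag{6}$$

where $\kappa\subset\mathcal H_2$ is a line subbundle complementary to $\omega_{E_2}$. In the coordinates above, $\kappa$ is spanned by $\eta_2+hx_2$. By (5) it depends only on $(E_2,w)$ in characteristic zero, and hence over $R$ by density.

In characteristic $p$, let $U\simeq\omega_{E_2}^{-p}$ be the image of Frobenius in $\mathcal H_2$. It is the unit root line at an ordinary point, and equals $\omega_{E_2}$ at a supersingular point.

**Definition 3.2.** We denote by $\Phi$ the modular form modulo $p$ of weight $p+1$ given by the map $U\to\mathcal H_2/\kappa\simeq\omega_{E_2}$.

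On the Tate curve $U$ is spanned by $\eta_2$ ([Ka1], Appendix 2). So the $q$-expansion of $\Phi$ is (5) up to sign, and $\Phi$ has finitely many zeros. They are the points where $U=\kappa$, and they are all ordinary.

## 4. Local charts in the interior.

**Proposition 4.1.** (i) *$\mathcal W$ is smooth over $R$, of relative dimension one, at every point not above $\mathcal P$.*

(ii) *Let $y\in\mathcal W(k)$ lie above $\mathcal P$, and suppose that $p^2\nmid m=\deg g$. If $\Phi(E_2,w)\neq0$, then $\mathcal W$ is smooth of relative dimension one at $y$. Otherwise its completed local ring is $R[[t,z]]/(tz-p)$, where $t$ is an equation of $\mathcal P$.*

**Proof:** Let $y$ be a geometric point of $\mathcal W$, and let $V$ be the tangent plane at $y$ to the fibre of $\mathcal X$. The projection onto $\mathcal H_{\lambda'}$ is horizontal. So the differential of the equation of $\mathcal W$ is the composite

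$$V\xrightarrow{\ \Pi\ }\mathcal H/\Lambda\longrightarrow\mathcal H_{\lambda'} .$$

It vanishes only if $\Pi(V)$ lies in the line $\mathcal H_\lambda/\Lambda$. Outside $\mathcal P$ this is impossible by Proposition 3.1, which proves (i).

Suppose that the differential vanishes at a point $y$ as in (ii). Since $\Pi$ has rank two, $\Pi(V)\ne0$. Hence $\mathcal H_\lambda\subset\mathcal H_1\oplus\kappa$ by (6). As $\lambda'\equiv\delta$, the space $\mathcal H_\lambda$ contains $(T^*-\delta)s=es+g^*s$ for every $s\in\mathcal H_1$. Therefore $g^*\mathcal H_1\subset\kappa$. But $g$ is the Frobenius of $E_2$ followed by an isogeny of degree prime to $p$, so $g^*\mathcal H_1=U$. Thus $\Phi(E_2,w)=0$.

Conversely, suppose that $\Phi(E_2,w)=0$. Then $y$ is ordinary, and in Serre–Tate coordinates $h(y)=0$. By Lemma 2.1, the equation of $\mathcal W$ in $\mathcal X$ is

$$th=c,\qquad c\in\gamma R^\times.\tag{7}$$

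Since $\beta\gamma=m$, both $\beta$ and $c/p$ are units. Equation (3) then expresses $q_{11}$ in terms of $t$ and $q_{22}$, which are coordinates on $\mathcal X$.

On the curve $p=t=0$ we have $q_{11}=q_{22}^{\gamma/\beta}$, so $dq_{11}=0$. The derivative of $h$ along this curve is therefore $\partial_{22}h$. By (4) and Proposition 3.1, $\partial_{22}h-h^2$ is a unit, so $\partial_{22}h(y)\ne0$. Hence $p,t,h$ are regular parameters of $\mathcal X$ at $y$, and (7) has the required form. $\square$

**Proposition 4.2.** *Let $m\in\mathcal M$ be divisible by $p^2$. Then the special fibre of $\overline{\mathcal W}$ has a component of multiplicity $p$ whose generic point lies above $\mathcal P$. Along it $E_2$ is non-constant, $g$ has degree $m$, and the prime-to-$p$ part of $\ker g$ is cyclic.*

**Proof:** Choose an ordinary pair $(E_2,w)$ over $k$ with $\Phi(E_2,w)\ne0$, and a separable isogeny $g':E_2\to E_1$ with cyclic kernel of order $m/p^2$. Put $g=pg'$. Write $D=e^2+4m$, choosing the sign of $e$ so that $\alpha=(D+e)/2\equiv\lambda \bmod p$. The matrix of Lemma 1.2 defines an action of $\mathfrak o$. It extends to no larger order, since the only prime dividing $g$ is $p$, and $p\nmid e$. We obtain a point $y\in\mathcal W(k)$.

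In Serre–Tate coordinates at $y$, both $h$ and $\gamma/p$ are units, and $p\mid\beta$. Put

$$1+z=\bigl(q_{11}^{\beta/p}q_{22}^{-\gamma/p}\bigr)^{1/e}.$$

By (3), the functions $q_{11}-1$ and $z$ are coordinates on $\mathcal X$, and $t=(1+z)^p-1$. Equation (7) becomes $(1+z)^p-1=c/h$, that is,

$$z^p=p\cdot(\text{unit}).$$

So $\mathcal W$ is regular and flat at $y$, and coincides there with $\overline{\mathcal W}$. The component $z=0$ has multiplicity $p$ and lies above $\mathcal P$. If $E_2$ were constant along it, the isogenous curve $E_1$ would be constant too, contradicting the finiteness of $\mathcal X\to\mathcal A$. $\square$

## 5. Local charts at the boundary.

Let $y$ be a closed point of $\overline{\mathcal W}$ above the boundary of $\overline{\mathcal A}$. Its completed local ring $B$ is a normal domain of dimension two. The order $\mathfrak o$ acts on the character group of the toric part at $y$. As $D$ is not a square, this group has rank two. So the image of $y$ lies in a Mumford chart. Let $\widehat{\mathcal O}$ be the completed local ring of $\overline{\mathcal A}$ at that point.

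**Lemma 5.1.** *$B$ is the normalization of the image of $\widehat{\mathcal O}\to B$.*

**Proof:** Let $B'\subset B$ be this normalization. Relation (3) holds over $B'$, so the action of $\mathfrak o$ is defined over its fraction field and gives a point of $W$. Since $B'$ is normal and $\overline{\mathcal W}$ is finite over $\overline{\mathcal A}$, this point extends to $\operatorname{Spec}B'\to\overline{\mathcal W}$. Hence the identity of $B$ factors through $B'$. $\square$

**The equation of real multiplication.** Define integers $n_i$ by $x_i\wedge Tx_i=n_i\,x_1\wedge x_2$. Explicitly,

$$n_1=\gamma,\qquad n_2=-\beta,\qquad n_3=\gamma-\beta-e.$$

They are non-zero, since $T$ has no rational eigenvector. By (2) and (3), there is an $N$-th root of unity $\zeta$ such that

$$u_1^{n_1}u_2^{n_2}u_3^{n_3}=\zeta\tag{8}$$

in the fraction field of $B$. It follows that, among the $u_i$ which vanish at $y$, two have exponents of opposite signs. For $\{i,j,l\}=\{1,2,3\}$ we have $D=(n_i+n_j-n_l)^2-4n_in_j$, so

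$$n_in_j<0\ \Longrightarrow\ -n_in_j\in\mathcal M.\tag{9}$$

**The equation of the eigenform.** The odd theta series defining $\Theta$ is a sum over a non-trivial coset of $L$ in $\frac12L$. Number the $x_i$ so that this coset contains $x_1/2$. Put $v_i=u_i^\nu$ and $I=(v_1v_2,v_1v_3,v_2v_3)$.

For $x=ax_1+2jx_2$ one has $Q(x,x)=u_1^{4j^2}u_2^{a^2}u_3^{(a-2j)^2}$. After removing a common factor, the gradient of the theta series is therefore

$$\frac12\sum_{a\ \mathrm{odd}}\ \sum_{j\in\mathbb Z}(-1)^{\frac{a-1}2}\sigma^j\,v_1^{j^2}\,v_2^{\frac{a^2-1}4}\,v_3^{\frac{(a-2j)^2-1}4}\,(ax_1+2jx_2),$$

where the sign $\sigma$ depends on $\Theta$. Write it as $Px_1+2\sigma v_1Sx_2$. The terms $(a,j)$ and $(-a,-j)$ are equal. Modulo $I$, only $\pm(1,0)$ and $\pm(1,1)$ contribute to $P$, and only $\pm(1,1)$, $\pm(3,1)$ and $\pm(-1,1)$ contribute to $S$. Thus

$$P\equiv1+\sigma v_1,\qquad S\equiv1-v_2^2-v_3^2\pmod I.\tag{10}$$

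Moreover $S$ vanishes identically on $v_3^2=1$, since the terms $(a,j)$ and $(-a,j)$ then cancel.

If $c_1x_1+c_2x_2$ generates the $\lambda$-eigenline of $L\otimes R$, the condition $\Lambda=\omega_\lambda$ reads

$$c_2P=2\sigma c_1v_1S.\tag{11}$$

We shall reduce (8) and (11) to the following binomials.

**Lemma 5.2.** *Let $R'$ be a complete discrete valuation ring with residue field $k$ and uniformizer $\pi$. Let $a,b\geq1$ and $r\ge0$, with $p\nmid a$ and $a\mid r$.*

(i) *Each component of $X^a=\pi^rY^b$ in $\operatorname{Spec}R'[[X,Y]]$ has normalization $R'[[z]]$.*

(ii) *If $r>0$ and $b\mid r$, each component of $X^aY^b=\pi^r$ has normalization $R'[[z,z']]/(zz'-\pi^{r/\operatorname{lcm}(a,b)})$.*

**Proof:** Let $f=\gcd(a,b)$, which is prime to $p$. Each equation splits into $f$ factors, permuted by multiplying $X$ by roots of unity. In (i) put $X=\pi^{r/a}z^{b/f}$ and $Y=z^{a/f}$. In (ii) put $X=z^{b/f}$ and $Y=z'^{\,a/f}$. These substitutions define finite maps from normal schemes onto one of the factors. They are birational because $a/f$ and $b/f$ are coprime. $\square$

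Let $R_d=R[\pi]$, where $\pi^d=p$. Under (H), $d$ is prime to $p$.

**Proposition 5.3.** *Assume* (H). *After possibly exchanging $x_2$ and $x_3$, one of the following holds.*

(a) *$u_1(y)\neq0$. Then $B\simeq R[[z]]$, and the boundary is supported on $z=0$.*

(b) *$u_1(y)=u_2(y)=0$ and $u_3(y)\ne0$. Then one may suppose that $\beta,\gamma>0$, and one has $\beta\gamma\in\mathcal M$ and $p\mid\gamma$. With $\mu=\nu\beta/\gcd(\beta,\gamma)$,*

$$B\simeq\begin{cases}R[[z,t]]/(z^\mu-p)&\text{if } q_{12}(y)\ne1,\\ R[[z,t]]/(tz^\mu-p)&\text{if } q_{12}(y)=1.\end{cases}$$

*The boundary is supported on $z=0$, and in the second case $t=q_{12}-1$.*

(c) *All the $u_i$ vanish at $y$. Then the special fibre is locally contained in the boundary.*

*In every case the normalization of $B\otimes_RR_d$ is a product of rings of the form $R_d[[z]]$ or $R_d[[z,z']]/(zz'-\pi^s)$.*

**Proof:** We use repeatedly that, in a complete local ring with residue field $k$, units have roots of every order prime to $p$. In each case (8) and (11) will define a scheme of dimension two. By Lemma 5.1, $B$ is the normalization of one of its components.

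(a) Here $u_2(y)=u_3(y)=0$. By (10), equation (11) reduces modulo $(p,u_2,u_3)$ to

$$(2c_1-c_2)\sigma v_1=c_2.$$

Since $(c_1,c_2)$ is non-zero modulo $p$, the coefficient $2c_1-c_2$ is a unit. As $u_1(y)\ne0$ and $p\nmid\nu$, we can solve (11) for $u_1$, as a unit of $R[[u_2,u_3]]$.

We have $n_2n_3<0$, so by (9) and (H) one of $n_2,n_3$ is prime to $p$. After rescaling the corresponding variable, (8) becomes $u_2^{|n_2|}=u_3^{|n_3|}$. Lemma 5.2(i) applies with $r=0$.

Suppose from now on that $u_1(y)=0$. Then $P$ is a unit, so $p\mid c_2$ by (11), and Lemma 2.1 applies. At least one $n_j$ has sign opposite to that of $n_1$. For every such $j$, (9) and (H) give

$$p\mid n_1,\qquad p^2\nmid n_1,\qquad p\nmid n_j,\qquad n_j\mid d/\nu .\tag{12}$$

In particular (11) becomes

$$u_1^\nu S=p\cdot(\text{unit}).\tag{13}$$

(b) Here $n_1n_2<0$. Replacing $x_2$ by $-x_2$ gives the other chart containing the same axis, and changes the signs of $\beta$ and $\gamma$. So we may take them positive.

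Put $t=q_{12}-\tilde q$, where $\tilde q\in R$ is the Teichmüller lift of $q_{12}(y)$. By (2), $\widehat{\mathcal O}=R[[u_1,u_2,t]]$. Since $p\nmid\beta$, rescaling $u_2$ turns (8) into $u_2^\beta=u_1^\gamma$. Each branch has normalization $R[[z,t]]$, with $u_1=z^{\beta/\gcd(\beta,\gamma)}$, and this normalization is an isomorphism where $u_1\ne0$.

By (10), $S\equiv1-q_{12}^{-1}$ modulo $(u_1,u_2)$, and we have seen that $S$ vanishes on $q_{12}=1$. So $S$ is a unit if $q_{12}(y)\ne1$, and is $t$ times a unit otherwise. Substituting in (13) and rescaling $z$, we obtain the two rings of the statement. They are regular, so no further normalization is needed.

By (12), $\mu\mid d$. Over $R_d$ the first equation splits into $\mu$ smooth branches, and Lemma 5.2(ii) applies to the second.

(c) Here $S$ is a unit. After rescaling $u_1$, equation (13) is $u_1^\nu=p$, so the special fibre lies in the boundary. Over $R_d$, on each branch, $u_1$ is a root of unity times $\pi^{d/\nu}$. Put $r=|n_1|d/\nu$, and suppose, as we may, that $n_1n_2<0$. After rescaling $u_2$, equation (8) becomes

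$$u_2^{|n_2|}=\pi^ru_3^{|n_3|}\quad\text{if } n_1n_3>0,\qquad\qquad u_2^{|n_2|}u_3^{|n_3|}=\pi^r\quad\text{if } n_1n_3<0.$$

By (12), the hypotheses of Lemma 5.2 hold in both cases. $\square$

## 6. Semistable reduction.

### The special fibre.

**Definition 6.1.** A component of the special fibre of $\overline{\mathcal W}$ is *principal*, *modular* or *cuspidal* according as its generic point lies above $\mathcal A\setminus\mathcal P$, above $\mathcal P$, or above the boundary.

**Theorem 6.2.** *Assume* (H).

(i) *The principal components are smooth, pairwise disjoint and of multiplicity one. The same is true of the modular components.*

(ii) *The modular components are modular curves. For each $m\in\mathcal M$ divisible by $p$, they classify pairs $(E_2,w)$ with a subgroup $C\subset E_2$ of order $m/p$ and a level structure on $E_1\times E_2$, where $E_1=(E_2/C)^{(p)}$. One omits the $C$ for which the action of $\mathfrak o$ extends to a larger order; this never happens when $C$ is cyclic.*

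(iii) *Each cuspidal component determines a factorization $m=\beta\gamma$, with $m\in\mathcal M$ and $p\mid\gamma$, and has multiplicity $\nu\beta/\gcd(\beta,\gamma)$. For every $m\in\mathcal M$ divisible by $p$, the factorization $(\beta,\gamma)=(m/p,p)$ occurs.*

(iv) *Principal components meet only modular components. The intersections are the interior points of the modular components at which $\Phi(E_2,w)=0$, and have local equation $tz=p$.*

(v) *The normalization of $\overline{\mathcal W}\otimes_RR_d$ is a semistable curve over $R_d$.*

**Proof:** By Proposition 4.1, $\mathcal W$ is regular and flat over $R$. Being finite over $\mathcal A$, it is the inverse image of $\mathcal A$ in $\overline{\mathcal W}$. So Propositions 4.1 and 5.3 describe all the closed points of $\overline{\mathcal W}$. Assertions (i), (iv), (v) and the first sentence of (iii) are read off from these charts.

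For (ii) we use Lemma 1.2. An inseparable isogeny of degree $m$ with source $E_2$ is, up to isomorphism of the target, the map $E_2\to(E_2/C)^{(p)}$ for a unique $C$ of order $m/p$. The sign of $e$ is fixed by the condition $\alpha\equiv\lambda$. So the moduli curves in (ii) map bijectively onto the part of the special fibre above $\mathcal P$. This map is unramified, because these curves are étale over the moduli of $E_2$. It is therefore an isomorphism onto the interior of the modular components.

Finally let $m\in\mathcal M$ be divisible by $p$. Let $T$ act on $\mathbb Z^2$ with $\beta=m/p$, $\gamma=p$ and $\alpha\equiv\lambda \bmod p$. As $\gcd(\beta,\gamma)=1$, this action extends to no larger order. Take a Mumford chart, numbered as in Section 5, and a closed point at which $u_1=u_2=0$, $u_3\ne0$ and $q_{12}\neq1$. The computation in Proposition 5.3(b) shows that (8), with $\zeta=1$, and (11) have a solution over the ring $R[[z,t]]/(z^{\nu m/p}-p)$. Mumford's construction gives a point of $W$ over its fraction field. As in Lemma 5.1, it extends to a morphism to $\overline{\mathcal W}$. The image of the closed point is of type (b), with the prescribed $\beta$ and $\gamma$. $\square$

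### The field of semistable reduction.

The following lemma is standard.

**Lemma 6.3.** *Let $C/K$ be a smooth projective curve, and let $v$ be the valuation attached to a component of multiplicity $\mu$ of a normal model. Suppose that, after a finite extension of $K$, some extension of $v$ has residue field of positive genus. If $C$ has a semistable model over a finite extension $K'$, then $\mu$ divides $[K':K]$.*

**Proof:** Choose $K''\supset K'$ and an extension $v''$ of $v$ to $C_{K''}$ whose residue field has positive genus. The semistable model remains semistable over $K''$. Resolving its nodes and blowing up closed points creates only rational curves, so $v''$ belongs to a component of this model. Its restriction to $C_{K'}$ then belongs to a component of multiplicity one. Normalize the valuations by $v(p)=1$. The value group $\frac1\mu\mathbb Z$ of $v$ is then contained in that of $K'$, which is $\frac1{[K':K]}\mathbb Z$ since $k$ is algebraically closed. $\square$

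**Theorem 6.4.** *Let $K'/K$ be a finite extension.*

(i) *If* (H) *holds, $\overline W$ has semistable reduction over $K'$ if and only if $d$ divides $[K':K]$.*

(ii) *If* (H) *fails and $\overline W$ has semistable reduction over $K'$, then $p$ divides $[K':K]$.*

*In particular, $\overline W$ becomes semistable over a tame extension if and only if* (H) *holds.*

**Proof:** (i) If $d$ divides $[K':K]$, then $K'$ contains $K(p^{1/d})$, and Theorem 6.2(v) applies.

Conversely, let $m\in\mathcal M$ be divisible by $p$, and take a cuspidal component of multiplicity $\nu m/p$. Extend its valuation after adjoining $p^{1/\nu}$. Let $X$ and $Y$ be the residues of $u_1/p^{1/\nu}$ and $u_1u_3^2/p^{1/\nu}$. By (10) and (11),

$$X^\nu-Y^\nu\in k^\times .$$

The ratio $Y/X$ is non-constant, because the component is finite over the $u_3$-axis. So the residue field contains the function field of the Fermat curve of degree $\nu\ge4$. By Lemma 6.3, $\nu m/p$ divides $[K':K]$.

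(ii) The component of multiplicity $p$ given by Proposition 4.2 dominates the modular curve $X(N)$, which has positive genus. We conclude again by Lemma 6.3. $\square$

## 7. The curve $\overline W_D$ and its Jacobian.

**Corollary 7.1.** *Assume* (H), *and take $N=8$. Let $J$ be the Jacobian of $\overline W_D$ and let $\ell\ne p$ be a prime.*

(i) *$J$ is semistable over $K(p^{1/d})$. In particular its Swan conductor at $p$ is zero.*

*Suppose moreover that $D=e^2+4pn$ with $n\geq1$.*

(ii) *$J_0(n)_k$ is an isogeny factor of the abelian part of the reduction of $J$ over $K(p^{1/d})$.*

(iii) *If $n'$ is an odd divisor of $n$ dividing neither $p+e$ nor $p-e$, then a character of inertia of order $n'$ occurs in $H^1(\overline W_{D,\overline K},\overline{\mathbb Q}_\ell)$. In that case $J$ is not semistable at $p$.*

**Proof:** Up to isogeny, $J$ is the $G$-invariant part of the Jacobian of $\overline W$. This gives (i).

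Let $Z$ be the normalization of the special fibre of the model in Theorem 6.2(v). It carries commuting actions of $G$ and of inertia. The abelian part of the reduction of $J$ is isogenous to the $G$-invariant part of $\operatorname{Jac}Z$. Likewise $H^1(Z)^G$ is an inertia-equivariant subquotient of $H^1(\overline W_{D,\overline K})$.

The modular components with $C$ cyclic of order $n$ map $G$-invariantly onto $X_0(n)$. This gives (ii).

For (iii), consider the cuspidal components with $(\beta,\gamma)=(n,p)$, and choose the sign of $e$ so that $e=\alpha-\delta$. At the generic point of such a component, the basis $x_1,x_2$ is orthogonal for the valuation of $q$. This determines it up to order and signs. The order is fixed by the fact that $x_1$ is a $\lambda$-eigenvector modulo $p$, and the relative sign by $\gamma>0$. So the $q_{ij}$ are independent of the level structure.

Let $r$ be the residue of $q_{12}$, which is non-constant. Squaring (11), and using (2), (10) and Lemma 2.1, we find that $q_{22}/c^2$ has residue $r/(4(1-r)^2)$. Let $Y$ be the residue of $q_{11}^{n/n'}/p^{2p/n'}$. Then (3) gives

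$$Y^{n'}=b\;r^{p+e}(1-r)^{-2p},\tag{14}$$

where $b\in k^\times$ is the residue of $(c/2p)^{2p}$.

The curve (14) is irreducible, since $2p$ is prime to $n'$. The components of $Z$ under consideration map onto its smooth model. This map is $G$-invariant and equivariant for inertia, which multiplies $Y$ by a character of order $n'$.

The exponents of (14) at $0,1,\infty$ are $p+e$, $-2p$ and $p-e$, and none is divisible by $n'$. So each faithful character of $\mu_{n'}$ occurs once in the first cohomology of this curve. That cohomology injects into $H^1(Z)^G$, which proves (iii). $\square$

**Corollary 7.2.** *Suppose that $p^2$ divides some $m\in\mathcal M$, and that $X_0(n)$ has positive genus, where $n$ is the prime-to-$p$ part of $m$. Then $\overline W_D$ is not semistable over any tame extension of $K$. This applies whenever $D$ is a non-zero square modulo $p$ and $D>16p^4+100p^2$.*

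**Proof:** Consider the geometric generic point of the component given by Proposition 4.2. An automorphism of $(A,\Theta)$ preserves both factors, and is $\pm1$ on each, since they are non-constant. If it commutes with $T$, the two signs agree. So the inertia group of this component in $G$ is $\{\pm1\}$, which acts trivially on $\overline{\mathcal W}$.

The image of the component in $\overline{\mathcal W}/G$ therefore still has multiplicity $p$. It dominates $X_0(n)$, through $E_2$ and the prime-to-$p$ part of $\ker g$. Lemma 6.3 gives the first assertion.

For the second, choose $e_0\equiv D \bmod 2$ with $0\le e_0<2p^2$ and $e_0^2\equiv D \bmod p^2$. For at least one of $e=e_0$ and $e=e_0+2p^2$, the integer $m=(D-e^2)/4$ is not divisible by $p^3$. Then $n=m/p^2>25$, so $X_0(n)$ has positive genus. $\square$

### Examples.

– For $D=44$ we have $\mathcal M=\{11,10,7,2\}$. In level $8$, Theorem 6.4 gives $d=8$ at $p=5$ and $d=4$ at $p=7$. By [KM], $\overline W_{44}$ is the curve $y^2=x^3+x^2+160x+3188$. It has multiplicative reduction at $5$ and good reduction at $7$. So the field of semistable reduction can be smaller in level one.

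– For $D=69$ we have $\mathcal M=\{17,15,11,5\}$. Corollary 7.1 applies with $p=5$, $e=3$ and $n=n'=3$, and (14) is an elliptic curve with $j=0$. The Jacobian of $\overline W_{69}$ is tamely ramified but not semistable at $5$, and inertia has an eigenvalue of order $3$.

– For $D=397$, the set $\mathcal M$ contains $99=3^2\cdot11$. By Corollary 7.2, $\overline W_{397}$ acquires semistable reduction at $3$ only over wildly ramified extensions.
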